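\documentclass[a4paper,notitlepage,11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}
\newtheorem{question}{Question}
\newtheorem{remark}{Remark}

\title{On regularities shared by all factors of an aperiodic word}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The palindromic length of a finite word is the smallest number of palindromes whose product is this word. Frid, Puzynina and Zamboni conjectured, and Rukavicka proved, that it is unbounded on the factors of every aperiodic infinite word. We ask which other regularities behave in this way. The answer is complete for regularities defined by equations in a free group, with constants and mirror images allowed: a system which is solvable for every factor of one aperiodic word is solvable for every element of the group. This gives a characterization of ultimately periodic words. We also settle the case of privileged words. Every aperiodic word has factors of arbitrarily large privileged length, but there is an aperiodic binary word whose prefixes all have privileged length at most $5$.
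\end{abstract}

\section{Introduction}

Let $A$ be a finite alphabet. A word over $A$ is a {\it palindrome} if it coincides with its mirror image. {\it Privileged} words \cite{K,pelto} are defined by induction: letters are privileged, and so is every word in which some non-empty privileged word occurs exactly twice, once as a prefix and once as a suffix. We write $|u|_{\rm pal}$ and $|u|_{\rm priv}$ for the smallest number of palindromes, respectively of privileged words, whose product is $u$. For instance, $|0120|_{\rm pal}=4$ and $|0120|_{\rm priv}=1$. An infinite word is {\it aperiodic} if it is not ultimately periodic.

Frid, Puzynina and Zamboni \cite{fpz} proved that both lengths are unbounded on the prefixes of a $k$-power-free word. They conjectured that the palindromic length is unbounded on the factors of any aperiodic word, and proved it under their $(k,l)$-condition. They pointed out that this second proof does not carry over to privileged words. Saarela \cite{saarela} showed that for palindromes it makes no difference whether one considers prefixes or factors. Frid \cite{frid} treated Sturmian words, and Rukavicka \cite{ruk} proved the conjecture in full. Very recently, Maity \cite{maity} proved its analogue for products of squares and letters.

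Each of these proofs is adapted to one kind of regularity. This leads to

\begin{question}\label{q}
Which regularities can be shared by all factors of an aperiodic word?
\end{question}

Being a product of $P$ palindromes, or of $P$ squares and letters, is expressed by equations. Our main result, Theorem \ref{t:eq}, says that if the equations are read in a free group, then the answer is: only those which hold for every element of the group. For equations without mirror images, it is enough to consider prefixes. Consequently, an infinite word is ultimately periodic if and only if its factors lie in a proper subset of the free group defined by equations. The theorems of Rukavicka and Maity are two special cases. Others concern commutators, $k$th powers and the values of any proper group word; they are listed in Section \ref{s:disc}.

Privileged words fall outside this setting, and we treat them first, since the argument is shorter. In Section \ref{s:prod} we prove that the privileged length is unbounded on the factors of every aperiodic word. In Section \ref{s:pref} we show that the same statement for prefixes is false.

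Two earlier ideas are used. The first is that a factor may be forced by what precedes it. Maity \cite{maity} derived this property from bounded square length by a counting argument, and used it to control what follows a long square; see also \cite{kst} for its counterpart for minimal maps. Here it comes from a dichotomy valid for all aperiodic words (Lemma \ref{l:dich}). The second idea goes back to Merzlyakov \cite{merz}: a solution of an equation can be modified along a factor which occurs only once. This applies to one side of the dichotomy. The other side contains such words as the Fibonacci word, and needs a different modification (Lemma \ref{l:rigid}).

\section{The case of privileged words, palindromes and powers}\label{s:prod}

If $\theta$ is an involution of $A$, put $\theta(u_1\cdots u_n)=\theta(u_n)\cdots\theta(u_1)$, and call $u$ a {\it $\theta$-palindrome} if $\theta(u)=u$. A {\it power} is a word $f^k$ with an integer $k\geq 2$. Let $\mathcal R$ consist of all privileged words, all powers and all $\theta$-palindromes for all $\theta$. So, $\mathcal R$ is a union of finitely many {\it types}, and it is closed under mirror images.

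\begin{theorem}\label{t:prod}
Let $w$ be an aperiodic infinite word. For every $P$, some factor of $w$ is not a product of at most $P$ words from $\mathcal R$. In particular, some factor $u$ of $w$ has $|u|_{\rm priv}>P$.
\end{theorem}

We use one known fact: a privileged prefix of a privileged word is also its suffix \cite[Section 3]{fpz}. By symmetry, a privileged suffix is also a prefix.

An infinite word is {\it recurrent} if each of its factors occurs infinitely often. The set $L$ of factors of a recurrent aperiodic word $z$ has two properties:
\begin{itemize}
\item[(L1)] for all $x,y\in L$ there is a word $s$ with $xsy\in L$;
\item[(L2)] for every $q$, each word of $L$ can be extended in $L$, on either side, to a word with no period smaller than $q$.
\end{itemize}
We say that $x$ {\it forces $v$ to the right} in $L$ if $v$ is the only word of length $|v|$ such that $xv\in L$. Forcing to the left is defined symmetrically. We call a recurrent aperiodic word {\it rigid} if each of its factors is forced to the right by some word and to the left by some word.

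\begin{lemma}\label{l:dich}
Let $w$ be aperiodic. If $w$ has no rigid suffix, then there is an infinite word $\zeta$ without recurrent suffixes such that either all factors of $\zeta$, or all their mirror images, are factors of $w$.
\end{lemma}
{\sc Proof.} If $w$ has no recurrent suffix, take $\zeta=w$. Otherwise, let $L$ be the set of factors of a recurrent suffix. Since (L1) and (L2) are symmetric, we may assume that some $v\in L$ is not forced to the right by any word. Choose $V=sv\in L$ such that $s$ has no period smaller than $|v|$.

Call $y$ a {\it delay} of $x\in L$ if $xyV\in L$ and no occurrence of $V$ in $xyV$ starts inside $y$. We claim that every $x$ has arbitrarily long delays. If not, let $y$ be a longest one, and let $xysv'\in L$ with $|v'|=|v|$. By (L1), this word can be extended until $V$ occurs after $x$. The first such occurrence starts $|y|-j$ letters after $x$, for some $j\geq 0$. If $j\geq |v|$, it lies in $xys$, which is impossible since $y$ is a delay. If $0<j<|v|$, then $s$ has period $j$, which is also impossible. So $j=0$ and $v'=v$. Thus $xys$ forces $v$, a contradiction.

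Now put $x_1=V$ and $x_{k+1}=x_ky_kV$, where $y_k$ is a delay of $x_k$ with $|y_k|\geq |x_k|$. Let $\zeta$ be the limit of the words $x_k$. Two consecutive occurrences of $V$ in $\zeta$ either start at distance less than $|V|$, or start on the two sides of some $y_k$. In the second case their distance $d_k$ satisfies $|V|\leq |x_k|<d_k\leq |x_{k+1}|$. The numbers $d_k$ are therefore distinct, and the factor spanned by such a pair occurs in $\zeta$ only once. So no suffix of $\zeta$ is recurrent. \hfill $\Box$

\begin{example}
{\rm An aperiodic uniformly recurrent word is rigid, since no word $\zeta$ as in the lemma exists for it. The word $0101^201^301^4\cdots$ has no recurrent suffix.}
\end{example}

Let $z$ be rigid, with set of factors $L$. Denote by $X$ the compact space of two-sided words $\xi=\cdots\xi_{-1}\xi_0\xi_1\cdots$ with all factors in $L$, and by $\sigma$ the shift. The {\it cut} $d$ is the place between $\xi_d$ and $\xi_{d+1}$. It divides $\xi$ into a left and a right {\it half}. For $x\in L$, let $[x\,\cdot]$ and $[\cdot\,x]$ be the sets of $\xi\in X$ in which the cut $0$ is preceded, respectively followed, by $x$. They are non-empty, open and closed. We call $\xi$ {\it transitive} if both its halves contain every word of $L$.

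\begin{lemma}\label{l:top}
Every non-empty open subset of $X$ contains sets $[x\,\cdot]$ and $[\cdot\,y]$ with arbitrarily long $x,y\in L$. Transitive points form a dense $G_\delta$ set and are not periodic. The space $X$ has no isolated points.
\end{lemma}
{\sc Proof.} The open set contains a set $[v\,\cdot]\cap[\cdot\,v']$ with $vv'\in L$. If $x$ forces $vv'$ to the right, it contains $[xv\,\cdot]$, and $x$ can be extended to the left at will. The other side is symmetric. The second statement follows from (L1), the Baire theorem and (L2). An isolated point would be transitive, hence equal to one of its own non-trivial shifts. \hfill $\Box$

\smallskip
We write $\xi\to\eta$ if there are points $\xi^{(n)}\in X$ and integers $m_n\to\infty$ such that
\[\xi^{(n)}_1\cdots\xi^{(n)}_{m_n}\in\mathcal R,\qquad \lim \xi^{(n)}=\xi,\qquad \lim\sigma^{m_n}\xi^{(n)}=\eta.\]

\begin{lemma}\label{l:steer}
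If $M\subset X$ is meagre, then so is the set of $\xi$ such that $\xi\to\eta$ for some $\eta\in M$.
\end{lemma}
{\sc Proof.} We may assume that $M$ is closed and nowhere dense, and that all the words in the definition of $\to$ are of one fixed type. Let $U$ be open and non-empty. It suffices to find $[\cdot\,y']\subset U$ and a set $[x\,\cdot]$ disjoint from $M$ such that every long enough word of this type in $L$ which begins with $y'$ ends with $x$. Indeed, then no point of $[\cdot\,y']$ is related to a point of $M$. All the choices below are possible by Lemma \ref{l:top}.

{\it Privileged words.} Every non-empty $y\in L$ is a prefix of a privileged word of $L$. To see this, take the longest privileged prefix of $y$, and cut a word $ysy\in L$ after its second occurrence. The result is a longer privileged word, so it begins with $y$. Symmetrically, $y$ is a suffix of a privileged word of $L$. Hence there is a privileged $v$ with $[\cdot\,v]\subset U$. Choose $x$ ending with $v$ such that $[x\,\cdot]$ is disjoint from $M$, and a privileged $y'\in L$ ending with $x$. Since $v$ is a suffix of $y'$, it is also its prefix, so $[\cdot\,y']\subset U$. A privileged word beginning with $y'$ ends with $y'$, hence with $x$.

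{\it $\theta$-palindromes.} Choose $[\cdot\,y]\subset U$. If $\theta(y')\notin L$ for some $y'\in L$ beginning with $y$, then no $\theta$-palindrome of $L$ begins with $y'$, and we are done. Otherwise $\theta(L)\subset L$ by (L1). Choose $x$ ending with $\theta(y)$ such that $[x\,\cdot]$ is disjoint from $M$, and put $y'=\theta(x)$.

{\it Powers.} This case follows \cite{maity}. Choose $[\cdot\,y]\subset[x\,\cdot]\subset U\setminus M$. Extend $y$ to the right to a word $y'\in L$ with no period smaller than $|x|+|y|$. If $f^k\in L$ begins with $y'$, then $|f|\geq |x|+|y|$. So the second copy of $f$ begins with $y$, and thus the first one ends with $x$. Hence $f^k$ ends with $x$. \hfill $\Box$

\smallskip
{\sc Proof of Theorem \ref{t:prod}.} Suppose that all factors of $w$ are products of at most $P$ words from $\mathcal R$.

If $w$ has no rigid suffix, the same holds for the word $\zeta$ of Lemma \ref{l:dich}. Then some suffix of $\zeta$ has infinitely many prefixes in $\mathcal R$, since otherwise only finitely many prefixes of $\zeta$ would be such products. (For palindromes this observation is in \cite{br}.) Infinitely many of these prefixes are of one type. They are powers, or else each of them is a suffix of the longer ones. In both cases every prefix of this suffix of $\zeta$ occurs in it twice, so it is recurrent, a contradiction.

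Now let $z$ be a rigid suffix of $w$. Fix $\eta\in X$ and put $M_0=\{\eta\}$. Let $M_{j+1}$ consist of all shifts of points of $M_j$ and of all $\xi$ such that $\xi\to\eta'$ for some $\eta'\in M_j$. These sets are meagre by Lemmas \ref{l:top} and \ref{l:steer}, so there is a point $\xi\notin M_P$. By (L1), there are $\xi^{(n)}\in X$ and $m_n>0$ with $\lim\xi^{(n)}=\xi$ and $\lim\sigma^{m_n}\xi^{(n)}=\eta$. Write $\xi^{(n)}_1\cdots\xi^{(n)}_{m_n}$ as a product of $P$ words, each empty or in $\mathcal R$. After passing to a subsequence, the length of each of the $P$ words is constant or tends to infinity, and the shifts of $\xi^{(n)}$ to the $P+1$ cuts converge to points $\xi=\eta^0,\eta^1,\ldots,\eta^P=\eta$. For each $i$, either $\eta^i$ is a shift of $\eta^{i+1}$, or $\eta^i\to\eta^{i+1}$. Thus $\xi\in M_P$, a contradiction. \hfill $\Box$

\section{Privileged length of prefixes}\label{s:pref}

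In view of the results of \cite{fpz} and \cite{saarela}, one could expect the factor in Theorem \ref{t:prod} to be a prefix. This cannot be achieved.

\begin{theorem}\label{t:ex}
There is an aperiodic word over $\{0,1\}$ such that $|u|_{\rm priv}\leq 5$ for all its prefixes $u$.
\end{theorem}
{\sc Proof.} Call a word a {\it block} if it begins and ends with $1$. For a block $Z$, let $v_1,\ldots,v_r$ be all the distinct blocks which are proper factors of $Z$, in order of non-increasing length. Define a list of blocks recursively by
\[\Lambda(Z)=\Lambda(v_1),\ldots,\Lambda(v_r),Z.\]
Put $w_0=1$. If $|w_k|=n$ and $\Lambda(w_k)=Z_1,\ldots,Z_s$, put
\[w_{k+1}=w_k\,0^{n+s}\,Z_1\,0^{n+1}\,Z_2\,0^{n+2}\cdots 0^{n+s-1}\,Z_s.\]
The limit of the words $w_k$ is aperiodic, since it contains infinitely many $1$s and arbitrarily long powers of $0$.

An occurrence in $w_{k+1}$ of a block of length at most $n$ lies in the prefix $w_k$ or in some $Z_i$. Since $Z_s=w_k$ and the other $Z_i$ are shorter, $w_k$ occurs in $w_{k+1}$ exactly twice. So all the $w_k$ are privileged. The powers of $0$ are privileged too. The prefix which precedes $Z_1$ has privileged length at most $2$. The prefix which precedes $Z_{i+1}$ is
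\[(w_k)\,(0^{s-i})\,(0^{n+i}Z_10^{n+1}\cdots Z_i0^{n+i}),\]
and its last factor contains $0^{n+i}$ exactly twice. So it has privileged length at most $3$.

Next, consider a prefix which ends with a letter $1$ of some $Z_i$. Let $Y$ be its part inside $Z_i$, and $v$ the longest privileged suffix of $Y$. If $v=Y$, the prefix has privileged length at most $4$. Otherwise, $v$ is a block and a proper factor of $Z_i$. It occurs in $Y$ only once, since its previous occurrence would start a longer privileged suffix. The entry $Z_i$ closes a sublist $\Lambda(Z_i)$, and the part $\Lambda(v)$ of this sublist is closed by an entry $v$. The entries strictly between these two are different from $v$ and not longer than $v$, so they do not contain it. Hence the word from this entry $v$ to the end of $Y$ is privileged, and we again get at most $4$.

Any other prefix is obtained from some $w_k$, or from a prefix just considered, by adding a power of $0$. \hfill $\Box$

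\begin{example}
{\rm We have $w_1=1001$, $\Lambda(w_1)=1,1001$, and $w_2=1001\,0^6\,1\,0^5\,1001$.}
\end{example}

\section{The case of equations in a free group}\label{s:eq}

Let $F$ be the free group on $A$, where $|A|\geq 2$. Letters are now elements of $A\cup A^{-1}$, and we identify elements of $F$ with reduced words. Fix a group $G$ of permutations of the letters which commute with inversion, such that only the identity of $G$ fixes a letter. It acts on $F$ by automorphisms.

A {\it system} $\Sigma$ is a finite set of equations $y_1\cdots y_m=1$, where each $y_i$ is a constant from $F$ or a term $g(x)^{\pm1}$. Here $g\in G$, and $x$ is an unknown or the {\it parameter} $p$. An element {\it satisfies} $\Sigma$ if the system has a solution when $p$ is replaced by this element. An {\it equational set} is the set of elements of $F$ which satisfy at least one of finitely many given systems. We call $\Sigma$ {\it universal} if the following holds for every group $K\supset F$ with an action of $G$ extending the action on $F$: every element of $K$ satisfies $\Sigma$, with unknowns in $K$.

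\begin{example}\label{e:pal}
{\rm Let $G=\{1,\iota\}$, where $\iota$ inverts each letter. The mirror image of $x$ is $\iota(x)^{-1}$. So the products of $P$ palindromes in $F$, studied in \cite{bst,saarela,dfnt}, are defined by the system $p=x_1\cdots x_P$, $x_i\,\iota(x_i)=1$ for $1\leq i\leq P$.}
\end{example}

\begin{theorem}\label{t:eq}
Let $w$ be an aperiodic infinite reduced word and $\Sigma_1,\ldots,\Sigma_m$ be systems. Suppose that
\begin{itemize}
\item[(i)] every factor of $w$ satisfies one of these systems, or
\item[(ii)] $G$ is trivial and every prefix of $w$ satisfies one of these systems.
\end{itemize}
Then one of the systems is universal.
\end{theorem}

The plan of the proof is as follows. We take a solution for a suitable value $u$ of the parameter, and insert an arbitrary element $t\in K$ into all its words, at the places marked by a local rule. The rule has to preserve the equations and to mark exactly one place in $u$. If $w$ has no rigid suffix, we mark a factor which occurs in $u$ only once. In the rigid case, we mark the places where a word follows a generic point of $X$ for a long time and then leaves it. Inside a factor of a rigid word this cannot happen, but it does happen at the end of $u$.

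By adding unknowns for partial products, we may assume that all equations have the form $y_1y_2y_3=1$. Let $N$ bound the number of equations in each system. In a solution in $F$, every equation gives a {\it triangle}: there are reduced words $e_1,e_2,e_3$, called its {\it legs}, such that
\[y_1=e_1^{-1}e_2,\qquad y_2=e_2^{-1}e_3,\qquad y_3=e_3^{-1}e_1\]
without cancellation. These three words and their inverses are the {\it sides}, and the cut between the two legs of a side is its {\it centre}.

The group $H=G\times\{\pm1\}$ acts on words and on $K$ by $x\mapsto g(x)^{\pm1}$. It also acts on two-sided words, preserving the cut $0$. For $h=(g,\pm1)$ we write $\bar h=(g,\mp1)$. Since $H$ is finite, a set of words $S$ with $h(S)\subset S$ has $h(S)=S$.

Call a map $\Psi\colon F\to K$ {\it admissible} if it commutes with $H$ and fixes the constants of the systems. It {\it respects} a triangle if $\Psi(y_1)\Psi(y_2)\Psi(y_3)=1$. If an admissible map respects all triangles of a solution for $u$, it turns this solution into a solution for $\Psi(u)$. In particular, a system is universal if for all $K$ and all $t\in K$ we can obtain in this way $\Psi(u)=u'tu''$, where $u',u''\in F$ do not depend on $t$.

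We say that an occurrence of $q$ in a word $u$ is {\it unique} if it is the only occurrence of $q$ in $u$, and $h(q)$ does not occur in $u$ for $h\neq 1$.

\begin{lemma}\label{l:unique}
If $w$ has no rigid suffix, then for every $M$ it has a factor $u=q_1\cdots q_{2M}$, where each $q_i$ is unique in $u$ and longer than all the constants.
\end{lemma}
{\sc Proof.} Take $\zeta$ from Lemma \ref{l:dich}. Taking mirror images commutes with $H$, so it suffices to show that for every suffix $\zeta'$ of $\zeta$, all long enough prefixes of $\zeta'$ are unique in $\zeta$.

Suppose that each prefix of $\zeta'$ has an image under $H$ occurring infinitely often. Then one $h$ serves all the prefixes. It maps the set of factors of $\zeta'$ into itself, hence onto itself, and so $\zeta'$ is recurrent. As this is false, some prefix $q$ of $\zeta'$ has only finitely many occurrences of its images.

Let $q'$ be a much longer prefix of $\zeta'$. For $h=(g,-1)$, the word $h(q')$ ends with $h(q)$, so there is no room for it in $\zeta$. For $h=(g,1)$, it can start only at finitely many positions. If it starts at one of them for all $q'$, then $g(\zeta')$ is a suffix of $\zeta$. If this suffix starts at a different position from $\zeta'$, then $\zeta$ is ultimately periodic, since $g$ has finite order; this is impossible. If it starts at the same position, then $g$ fixes a letter, and $g=1$. \hfill $\Box$

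\smallskip
For such a factor $u$, we call $W_j=q_{2j-1}q_{2j}$ the $j$th {\it window}. It is {\it bad} for a triangle if some $h(W_j)$ occurs in a side with the centre strictly inside this occurrence.

\begin{lemma}\label{l:windows}
At most six windows are bad for a given triangle. Let $J$ be a set of indices and $t_j\in K$ for $j\in J$. Define $\Psi(x)$ by inserting $h(t_j)$ between the images of $q_{2j-1}$ and $q_{2j}$ in each occurrence of $h(W_j)$ in $x$, for all $j\in J$ and $h\in H$. Then $\Psi$ is admissible, and it respects every triangle for which no $W_j$ with $j\in J$ is bad.
\end{lemma}
{\sc Proof.} In an occurrence of $h(W_j)$ across a centre, the image of $q_{2j-1}$ or of $q_{2j}$ lies entirely on one side of the centre. Suppose that it lies to the right for two different windows. Then the occurrence which reaches further to the right contains an image of a word $q_i$ from the other window, contrary to uniqueness. The same holds on the left. So each of $y_1,y_2,y_3$ makes at most two windows bad.

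Two different insertions cannot fall at the same cut. Otherwise some $h(q_i)$ would be a suffix of some $h'(q_{i'})$ with $(h,i)\neq(h',i')$. Thus $\Psi$ is well defined, and it is clearly admissible. If no window from $J$ is bad, then $\Psi(e^{-1}f)=\Psi(e)^{-1}\Psi(f)$ for each side $e^{-1}f$, so the triangle is respected. \hfill $\Box$

\smallskip
We turn to a rigid reduced word $z$. Let $L$ and $X$ be as in Section \ref{s:prod}, and put $\hat L=\bigcup_{h\in H}h(L)$.

\begin{lemma}\label{l:generic}
There is a point $\xi\in X$ with the following properties.
\begin{itemize}
\item[(a)] For every $h\in H$, every cut of $h(\xi)$ and every $r$, some suffix of the left half forces the next $r$ letters in $\hat L$.
\item[(b)] The left halves of the words $h(\xi)$, taken over all $h\in H$ and all cuts, are pairwise distinct. None of them is the inverse of a suffix of $z$.
\end{itemize}
\end{lemma}
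{\sc Proof.} Fix a cut and a number $r$. Consider the points in which the $r$ letters after the cut are forced in $L$ by a suffix of the left half. They form an open set, which is dense by Lemma \ref{l:top}. The same holds for forcing to the left. Let $X_0$ be the set of transitive points which lie in all these countably many sets. Its complement is meagre.

If $h(L)\neq L$, then some word of $L$ is not in $h(L)$, and both halves of a transitive point contain this word. So, for $\xi\in X_0$, long enough forcing words also force in $\hat L$. Since $\hat L$ is invariant under $H$, this gives (a).

By (a), the word $h(\xi)$ is determined by any of its left halves. Hence only countably many points of $X_0$ violate the second part of (b), and they form a meagre set by Lemma \ref{l:top}. If $\xi\in X_0$ violates the first part, then $h(\xi)=\sigma^s\xi$ for some $(h,s)\neq(1,0)$. For $h=(g,1)$, this means that $\xi$ is periodic or that $g\neq1$ fixes a letter, and neither is possible. For $h=(g,-1)$, the solutions of $h(\xi)=\sigma^s\xi$ form a closed subset of $X$. If it had an interior point, it would contain a transitive point $\eta$ and also $\sigma^k\eta$ for some $k\neq0$. Then $\sigma^s\eta=h(\eta)=\sigma^{s+2k}\eta$, and $\eta$ would be periodic. So all the excluded sets are meagre. \hfill $\Box$

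\smallskip
The next lemma is the main step.

\begin{lemma}\label{l:rigid}
If every prefix of a rigid reduced word $z$ satisfies one of the systems, then one of them is universal.
\end{lemma}
{\sc Proof.} Take $\xi$ from Lemma \ref{l:generic}. Since $z$ is recurrent, it has prefixes $u_n$ which end with $\xi_{-n}\cdots\xi_0$. Passing to a subsequence, we may assume that they all satisfy the same system, and we fix a solution for each of them.

Let $\#$ be a new symbol, fixed by $H$. We pad each leg on the right by $\#\#\cdots$. After passing to a further subsequence, each of the at most $3N$ padded legs converges to a one-sided infinite word. So each side, padded at both ends, converges to a two-sided word with the centre at the cut $0$. Let $\mathcal E$ be the finite set of these {\it limit sides}, together with two more words,
\[\cdots\xi_{-1}\xi_0\,\#\#\cdots\qquad\mbox{and}\qquad z^{-1}\#\#\cdots,\]
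in which the cut $0$ precedes the first $\#$. These two are the limits of $u_n$ and of $u_n^{-1}$, seen from their right ends. We now choose three integers $R$, $r$ and $\ell$, in this order.

\smallskip
{\it Choice of $R$ and $r$.} Write $h(\xi)=\alpha_h\beta_h$, dividing it at the cut $-R$. A cut $d$ of $\eta\in\mathcal E$ is an {\it entrance of type $h$} if the left half of $\eta$ at $d$ is $\alpha_h$. By (b), each $\eta$ has at most one entrance, and its type is determined. We take $R>0$ so large that each $\eta\in\mathcal E$ which shares a left half with some $h(\xi)$ has an entrance $d<0$. The entrance of a limit side then depends only on its left leg. The first additional word has the entrance $-R$, of type $1$, and the second one has none.

We take $r$ so large that two conditions hold for each entrance $d$ of each $\eta\in\mathcal E$, say of type $h$. First, $d>-r$. Second, if the right half of $\eta$ at $d$ differs from $\beta_h$, then it differs from it within the first $r$ letters.

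\smallskip
{\it Choice of $\ell$.} We say that a cut of a padded word is {\it marked with type $h$} if it is preceded by the last $\ell$ letters of $\alpha_h$ and is {\it not} followed by the first $r$ letters of $\beta_h$. By (a), there is an $\ell_0$ such that, for each $h$, the last $\ell_0$ letters of $\alpha_h$ force the first $r$ letters of $\beta_h$ in $\hat L$. We take $\ell$ greater than $\ell_0$, $r$ and the lengths of the constants, and so large that each cut has at most one type. If a cut is marked, then the $\ell$ letters before it form a word of $\hat L$, while the $\ell_0$ letters before it together with the $r$ symbols after it do not.

We claim that for large enough $\ell$,
\begin{equation}\label{e:claim}
\mbox{every marked cut $d$ of a word $\eta\in\mathcal E$ with $-r<d<\ell$ is its entrance.}
\end{equation}
Indeed, suppose that $d$ is marked and $\ell_0\leq d<\ell$. Then $\eta_1\cdots\eta_d\in\hat L$ and $\eta_1\cdots\eta_{d+r}\notin\hat L$. So there is a least $k$ with $\eta_1\cdots\eta_k\notin\hat L$, and $d<k$. The number $k$ does not depend on $\ell$. Thus all the marked cuts in question lie in a finite set independent of $\ell$. For each cut in this set and each $h$, the left half either equals $\alpha_h$ or differs from it at a finite distance. It remains to take $\ell$ greater than all these distances. The same choice shows that a marked entrance is marked with its own type.

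Finally, we fix $n$ so large that all the padded sides, as well as $u_n$ and $u_n^{-1}$, agree with their limits up to distance $\ell+r$ from the cut $0$. We write $u=u_n$.

\smallskip
{\it The map $\Psi$.} Let $t\in K$ and $\mu=\xi_{-R+1}\cdots\xi_R$. Put $t_h=g(t)$ for $h=(g,1)$, and $t_h=g(\mu^{-1}t\mu)$ for $h=(g,-1)$. For all $h\in H$ we then have
\begin{equation}\label{e:th}
t_{\bar h}=h(\mu)^{-1}\,t_h\,h(\mu).
\end{equation}
Let $x\in F$, padded by $\#$ on both sides. For a cut of $x$, put $\lambda=t_h$ if it is marked with type $h$, and $\lambda=1$ if it is not marked. Put $\rho=(\lambda')^{-1}$, where $\lambda'$ is the value of $\lambda$ at the corresponding cut of $x^{-1}$. The element $\Psi(x)$ is obtained from $x$ by inserting $\lambda\rho$ at every cut. By construction, $\Psi$ commutes with $G$ and with inversion. It fixes all words shorter than $\ell$, so it is admissible.

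No cut of $u$ or of $u^{-1}$ at distance at least $r$ from the right end is marked, since these words are in $\hat L$. For the other cuts we apply \eqref{e:claim} to the two additional words. It follows that $u^{-1}$ has no marked cut, and that $u$ has exactly one, of type $1$, at distance $R$ from its end. Therefore
\[\Psi(u)=u'tu'',\qquad\mbox{where } u=u'u'' \mbox{ and } |u''|=R.\]

\smallskip
{\it The triangles.} Consider a side $e^{-1}f$, with its cuts numbered from the centre, and let $\eta$ be its limit. The factor $\lambda$ at the cut $d$ depends only on $e$ if $d\leq -r$, and only on $f$ if $d\geq\ell$. The factor $\rho$ depends only on $e$ if $d\leq-\ell$, and only on $f$ if $d\geq r$. We call these insertions {\it outer}, and the remaining ones {\it central}. Let $E(e)^{-1}$ be the result of making the outer insertions in $e^{-1}$. By symmetry, the result of making them in $f$ is $E(f)$.

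If $\eta$ has an entrance $d$ of type $h$, let $\hat e$ be the prefix of $e$ of length $|d|$, and put $c(e)=\hat e\,t_h\,\hat e^{-1}$. If it has no entrance, put $c(e)=1$. This element is the same for both sides which begin with $e^{-1}$. We define $\hat f$ and $c(f)$ in the same way from $\eta^{-1}$.

By \eqref{e:claim}, there are at most two non-trivial central insertions. One is at the entrance of $\eta$, between $-r$ and $0$. The other corresponds to the entrance of $\eta^{-1}$, between $0$ and $r$. In particular, no outer insertion lies between them and the centre. We claim that
\begin{equation}\label{e:side}
\Psi(e^{-1}f)=E(e)^{-1}\,c(e)\,c(f)^{-1}\,E(f).
\end{equation}
Suppose first that $\eta$ is not a shift of any $h(\xi)$. Then, by the choice of $r$, the entrances of $\eta$ and $\eta^{-1}$ are marked whenever they exist. Inserting $t_h$ in front of $\hat e^{-1}$ is the same as inserting $c(e)$ at the centre, and similarly for $f$. This gives \eqref{e:side}.

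Suppose now that $\eta$ is a shift of $h(\xi)$. Then the two entrances have types $h$ and $\bar h$, and neither is marked, so all central insertions are trivial. The word between the two entrances is $\hat e^{-1}\hat f=h(\mu)$. Hence $c(e)=c(f)$ by \eqref{e:th}, and \eqref{e:side} holds again.

Multiplying \eqref{e:side} over the three sides $e_1^{-1}e_2$, $e_2^{-1}e_3$, $e_3^{-1}e_1$ gives $1$. So $\Psi$ respects all the triangles, and $u'tu''$ satisfies the system for every $t\in K$. \hfill $\Box$

\smallskip
For part (ii), and only there, we need the theorem of Sela that non-abelian free groups have a common first-order theory and that this theory is stable \cite{sela6,sela8}. We use it in the following form. For every first-order formula $\varphi(x,y)$ of the language of groups, where $x$ and $y$ are tuples, there is a $k$ such that no non-abelian finitely generated free group contains tuples $a_1,\ldots,a_k,b_1,\ldots,b_k$ for which $\varphi(a_i,b_j)$ holds exactly when $j\leq i$.

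\smallskip
{\sc Proof of Theorem \ref{t:eq}.} Suppose that $w=vz$ with $z$ rigid. In case (i) we apply Lemma \ref{l:rigid} directly. In case (ii) we apply it after replacing $p$ by $vp$ in the systems, which does not affect universality. So we may assume that $w$ has no rigid suffix.

In case (i), take $u$ from Lemma \ref{l:unique} with $M=6N+1$, and a solution for $u$. By Lemma \ref{l:windows}, some window $W_j$ is not bad for any of its triangles. Inserting an arbitrary $t\in K$ along $W_j$ gives a solution for $u'tu''$, so the system is universal.

In case (ii), fix $n$ and take $u$ from Lemma \ref{l:unique} of the form $u=u_0u_1\cdots u_n$, where each $u_i$ consists of $6nN+1$ windows. Let $xu$ be a prefix of $w$, and fix solutions for the $n$ prefixes $xu_0u_1\cdots u_j$, $1\leq j\leq n$. In each of $u_1,\ldots,u_n$ choose a window which is not bad for any of their triangles. Apply Lemma \ref{l:windows} to these windows, inserting the new generators $t_1,\ldots,t_n$ of the free group $F_n=F*\langle t_1,\ldots,t_n\rangle$.

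An occurrence of a chosen window, or of its inverse, which starts in $x$ cannot contain $u_0$, by uniqueness. So it lies in $xu_0$, and we get
\[\Psi(xu_0u_1\cdots u_j)=a_ns_j,\qquad\mbox{where } a_n=\Psi(xu_0) \mbox{ and } s_j=(u_1't_1u_1'')\cdots(u_j't_ju_j'').\]
The elements $s_1,\ldots,s_n$ form a basis of $F_n$ together with $A$. After renaming the generators, we have thus found for every $n$ an element $a_n$ of $F*\langle s_1,\ldots,s_n\rangle$ such that each of $a_ns_1,\ldots,a_ns_n$ satisfies one of the systems in this group.

Suppose that no system is universal, and work in $F*\langle s_1,\ldots,s_k\rangle$. If $i<j\leq k$, then $a_is_j$ can be sent to any element of any group $K\supset F$ by a homomorphism fixing $F$. So it satisfies none of the systems. Hence $a_is_j$ satisfies one of the systems if and only if $j\leq i$. This is a first-order condition on $a_i$, $s_j$ and the constants, and $k$ is arbitrary, which contradicts Sela's theorem. \hfill $\Box$

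\section{Discussion}\label{s:disc}

As noted in \cite{fpz}, bounded palindromic length does not characterize ultimately periodic words, since many periodic words do not have it. Once all equations are allowed, we do get a characterization.

\begin{corollary}
An infinite reduced word is ultimately periodic if and only if all its factors belong to an equational set different from $F$. For trivial $G$, the same holds with prefixes instead of factors.
\end{corollary}
{\sc Proof.} One direction is Theorem \ref{t:eq}. Conversely, each factor of $vy^\omega$ has the form $cy^kc'$, with $c$ and $c'$ in a finite set. So it satisfies one of the systems $p=cxc'$, $xy=yx$. The centralizer of $y$ is cyclic. Hence the set defined by these systems has $O(n)$ elements of length at most $n$, and it is not $F$. \hfill $\Box$

\smallskip
A group word $W(x_1,\ldots,x_k)$ is called {\it proper} if the greatest common divisor $e$ of its exponent sums is not $1$. Commutators and $k$th powers with $k\geq 2$ are examples. Rhemtulla \cite{rhem} proved that the values of a non-trivial proper word generate a subgroup of infinite width in $F$. Bardakov, Shpilrain and Tolstykh \cite{bst} proved that $F$ has infinite palindromic width. We can now say that elements needing many factors are met along every aperiodic ray.

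\begin{corollary}
Let $W$ be a proper group word and $w$ an aperiodic infinite reduced word. For every $P$, some prefix of $w$ is not a product in $F$ of at most $P$ elements, each of which is a value of $W^{\pm1}$, a palindrome or a conjugate of a letter.
\end{corollary}
{\sc Proof.} Otherwise each factor of $w$, being a quotient of two prefixes, is a product of at most $2P$ such elements. This condition is described by finitely many systems, with $G$ as in Example \ref{e:pal}. Take $K=F\times\mathbb Z$, with $G$ acting trivially on $\mathbb Z$. If an element of $K$ satisfies one of these systems, then its second coordinate is a multiple of $e$. So none of them is universal, contrary to Theorem \ref{t:eq}. \hfill $\Box$

\smallskip
For a word $w$ over $A$ and $W=x^2$, this statement contains the theorems of \cite{ruk} and \cite{maity}.

\begin{remark}
{\rm In Theorem \ref{t:eq} it is essential that the equations are read in the group. Consider the system $xy=q01$, $yx=q10$, $xy=sps'$ in the monoid $\{0,1\}^*$. It is satisfied by all factors of the Fibonacci word. However, its first two equations imply that $xy$ is a standard Sturmian word, so every $p$ satisfying it is balanced \cite[Chapter 2]{lothaire}. In the free group, the last equation puts no restriction on $p$.}
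\end{remark}

Our proofs rely on compactness, and they give no estimate for the first factor on which a regularity fails. We also do not know whether part (ii) of Theorem \ref{t:eq} holds for non-trivial $G$. Finally, it would be interesting to go beyond equations: if a first-order definable subset of $F$ contains all factors of an aperiodic word, do finitely many of its translates cover $F$?

\end{document}
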